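\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathcal P}

\title{Binary Nonlinearization and Explicit Solutions\\ of the Supersymmetric cKdV System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supersymmetric coupled Korteweg--de Vries (cKdV) hierarchy is nonlinearized, which solves a problem posed by Yu, He, Cheng and Han. A binary symmetry constraint of any order $m$, with $N$ spectral parameters, turns its Lax pairs into commuting Hamiltonian systems of dimension $4N+2m-2\,|\,2N+2m-2$ with two conserved supercharges. These systems are Liouville integrable, and their integrals are shown to be complete in the odd directions as well as the even ones. For generic Grassmann-valued initial data they are solved explicitly. The solution is obtained from theta functions of genus $g=N+m-1$ by $2g-2$ fermionic Darboux transformations and two supersymmetry transformations.

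\noindent{\bf PACS codes:}\ 02.30.Ik, 11.30.Pb
\end{abstract}

\section{Introduction}

Soliton equations have two kinds of extensions with anticommuting fields. In a \emph{super} extension, odd potentials are added to the spectral matrix. A \emph{supersymmetric} extension must also commute with an odd derivation $D$ satisfying $D^2=\partial_x$. For the cKdV system
\begin{equation}\label{ckdv}
q_t=(q_x+q^2+2r)_x,\qquad r_t=(-r_x+2qr)_x,
\end{equation}
a super extension is studied in Ref.~\cite{YHCH}. An integrable supersymmetric extension was found by Brunelli and Das \cite{BD}, who called it the supersymmetric two-boson system. It is the system that we call supersymmetric cKdV.

Nonlinearization \cite{Cao}, with its binary \cite{MS} and higher-order \cite{LM} versions, reduces a soliton hierarchy to finite-dimensional Hamiltonian systems. It was applied to the cKdV hierarchy in Ref.~\cite{CG}, and later to the super AKNS, Dirac and generalized Broer--Kaup hierarchies \cite{HYZC,YHMC,HFZ}. Yu, He, Cheng and Han \cite{YHCH} treated the super cKdV system under one constraint of low order, and their main theorem asserts Liouville integrability of the constrained flows. They left two problems open: to nonlinearize the supersymmetric cKdV system, and to solve the constrained super flows explicitly.

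We solve the first problem for constraints of every order (Theorems 1 and 2), and the second for all the systems so obtained (Theorem 3). The integrability argument of Ref.~\cite{YHCH} cannot be carried over, because the integrals listed there are linearly dependent (Remark 1). Here the integrals that control the odd directions come from a cubic invariant and from the supercharges.

The closest earlier work known to us is by Hentosh \cite{Hen}. It concerns the Laberge--Mathieu hierarchy with two supersymmetries, which is closely related to ours \cite{KST}. According to its abstract, it proves Lax--Liouville integrability of a reduction of Neumann type. We know of no earlier treatment of the binary constraints of arbitrary order, or of their general solution.

Several of our tools are known. Matrix Lax pairs based on $osp(2|2)\cong sl(2|1)$, and the second supersymmetry, appear in Refs.~\cite{DR,ADR}. Lax matrices with residues of rank one are standard \cite{AHP}, and a $gl(1|1)$ version is studied in Ref.~\cite{Zei}. Our Darboux transformation is a dressing \cite{ZS} by a squared eigenfunction symmetry with an odd parameter; for related transformations see Refs.~\cite{ANP,NLX}.

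Section 2 sets up the hierarchy, and Section 3 introduces the constraints and their phase space. Section 4 derives the Hamiltonian structure and a complete set of integrals. The flows are solved in Section 5, and Section 6 discusses what remains open.

\section{The supersymmetric cKdV soliton hierarchy}

Fields take values in a finitely generated complex Grassmann algebra. The \emph{body} of a quantity is obtained by setting all odd generators to zero. Holomorphic functions are evaluated at even elements by Taylor's formula. In our $3\times3$ matrices the entries $13,23,31,32$ are odd and the others are even. Matrices are multiplied in the ordinary way, and $\Str X=X_{11}+X_{22}-X_{33}$. We write $sE_{ik}$ for the matrix whose only nonzero entry is $s$ in position $ik$, and put $E=E_{22}+E_{33}$. The word \emph{block} refers to the partition $\{1\},\{2,3\}$ of the indices.

Let $D=\partial_\theta+\theta\partial_x$, let $q$ be an even superfield and $\beta$ an odd one, and consider
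\begin{equation}\label{odd}
D\phi_1=-\beta\phi_2,\qquad D\phi_2=\phi_3,\qquad D\phi_3=\phi_1+(\lambda-q)\phi_2 .
\end{equation}
Put $r=D\beta$ and $\gamma=-\beta-Dq$. Applying $D$ again gives
\begin{equation}\label{U}
\phi_x=U\phi,\qquad
U=\begin{pmatrix}0&-r&\beta\\1&\lambda-q&0\\0&\gamma&\lambda-q\end{pmatrix}\in sl(2|1).
\end{equation}
At $\theta=0$ the components of $u=(q,r,\beta,\gamma)$ are four independent fields, and we work with these. Two linear maps will be used throughout:
\[
\pi(X)=(X_{21},\,X_{22}-X_{33},\,-X_{23},\,-X_{31}),\qquad
\Delta(X)=-X_{21}E-X_{31}E_{32}.
\]
The values of $\Delta$ form a commutative algebra $\mathfrak b$.

There is a unique series $W=E+\sum_{k\ge1}W_k\lambda^{-k}$ such that
\begin{equation}\label{W}
W_x=[U,W],\qquad W^2=W .
\end{equation}
It is the conjugate of $E$ by the series that block-diagonalizes $\partial_x-U$ \cite{DS}. It is unique, with differential polynomial coefficients, because the first equation determines the off-diagonal blocks recursively and the second determines the diagonal blocks. One finds
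\[
W_1=E_{21}-rE_{12}+\beta E_{13},\qquad \pi(W_2)=u,\qquad U=\lambda E+W_1+\Delta(W_2).
\]
For any Laurent series $Z$ in $\lambda^{-1}$ we have
\begin{equation}\label{rigid}
Z_x=[U,Z],\quad WZ+ZW=Z\quad\Longrightarrow\quad Z=0 .
\end{equation}
Indeed, the leading coefficient $Z_0$ commutes with $E$ and satisfies $EZ_0+Z_0E=Z_0$, so $(2E-1)Z_0=0$.

Let $X_x=[U,X]$ and write $\pi(X)=(\hat q,\hat r,\hat\beta,\hat\gamma)$. The entries $22$, $33$ and $23$ give
\begin{equation}\label{free}
\hat r_x=X_{12}+r\hat q+\beta\hat\gamma,\qquad \hat\beta_x=\beta\hat q-X_{13}.
\end{equation}
If $dU(v)$ denotes the change of $U$ when $u$ changes by $v$, it follows entry by entry that
\begin{equation}\label{star}
[E,X]+\Delta(X)_x+[\Delta(X),U]=dU\bigl(\partial_x\pi(X)\bigr).
\end{equation}
Neither (\ref{free}) nor (\ref{star}) contains $\lambda$, so both hold for every $W_k$.

We take the temporal spectral problems
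\begin{equation}\label{V}
\phi_{t_n}=V^{(n)}\phi,\qquad V^{(n)}=(\lambda^nW)_++\Delta(W_{n+1}),
\end{equation}
where $+$ denotes the polynomial part. Thus $V^{(1)}=U$ and $t_1=x$. Since $\partial_x(\lambda^nW)_++[(\lambda^nW)_+,U]=[E,W_{n+1}]$, identity (\ref{star}) turns the compatibility condition of (\ref{U}) and (\ref{V}) into
\begin{equation}\label{hier}
u_{t_n}=\partial_x\pi(W_{n+1}).
\end{equation}
The entries $21$ and $31$ show that no other element of $\mathfrak b$ could replace $\Delta(W_{n+1})$ in (\ref{V}).

For a joint solution of (\ref{hier}), the problems (\ref{V}) are also compatible with each other. To see this, note that $W_{t_n}=[V^{(n)},W]$ by (\ref{rigid}). Hence the curvature $C$ of $V^{(n)},V^{(k)}$ equals that of $V^{(n)}-\lambda^nW$, $V^{(k)}-\lambda^kW$. It is therefore a $\lambda$-independent element of $\mathfrak b$, and the entries $21$ and $31$ of $C_x=[U,C]$ give $C=0$.

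The derivation $D$ splits as $D_++D_-$, where
\[
D_+u=(-\beta,\ \beta_x,\ 0,\ -r-q_x),\qquad D_-u=(-\gamma,\ 0,\ r,\ 0).
\]
These satisfy $D_\pm^2=0$ and $D_+D_-+D_-D_+=\partial_x$. For odd constants $\epsilon_\pm$ put $\delta=\epsilon_+D_++\epsilon_-D_-$. Matrix multiplication gives
\begin{equation}\label{susy}
\delta U=\partial_xM_\epsilon+[M_\epsilon,U],\qquad
M_\epsilon=\begin{pmatrix}0&-\epsilon_+\beta&0\\0&0&\epsilon_-\\ \epsilon_+&\epsilon_+(\lambda-q)&0\end{pmatrix}.
\end{equation}
For $\epsilon_+=\epsilon_-$ the rule $\delta\phi=M_\epsilon\phi$ is (\ref{odd}). By (\ref{rigid}), $\delta W=[M_\epsilon,W]$. Moreover, $X_x=[U,X]$ and $\delta X=[M_\epsilon,X]$ imply
\begin{equation}\label{cov}
\delta\hat q=-\epsilon_+\hat\beta-\epsilon_-\hat\gamma,\quad
\delta\hat r=\epsilon_+\hat\beta_x,\quad
\delta\hat\beta=\epsilon_-\hat r,\quad
\delta\hat\gamma=-\epsilon_+(\hat r+\hat q_x).
\end{equation}
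So $\pi(X)$ transforms like $u$, and every flow (\ref{hier}) commutes with $D_\pm$. In superfields the second flow is
\begin{equation}\label{sckdv}
q_{t_2}=(q_x+q^2+2D\beta)_x,\qquad \beta_{t_2}=(-\beta_x+2q\beta)_x .
\end{equation}
This is the system of Ref.~\cite{BD} with $D\Phi_0=-q$, $\Phi_1=\beta$ and $t=-t_2$. Its bosonic limit is (\ref{ckdv}).

\section{Symmetry constraints of arbitrary order}

The adjoint problems for a row $\psi=(\psi_1,\psi_2,\psi_3)$, with $\psi_3$ odd, are
\begin{equation}\label{adj}
\psi_{t_n}=-\psi V^{(n)},\qquad \delta\psi=-\psi M_\epsilon .
\end{equation}
The matrix $X=\phi\psi$ satisfies $X_x=[U,X]$, and
$\psi\,dU(\dot u)\,\phi=-\dot r\hat q-\dot q\hat r-\dot\beta\hat\gamma+\dot\gamma\hat\beta$.
Thus $\pi(\phi\psi)$ is the variational derivative of $\lambda$, up to normalization and the order and signs of its components. The associated symmetry is $\partial_x\pi(\phi\psi)$.

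Fix $m\ge1$ and $N\ge0$ with $g=N+m-1\ge1$. Let $\phi_j=(\phi_{1j},\phi_{2j},\phi_{3j})^T$ and $\psi_j=(\psi_{1j},\psi_{2j},\psi_{3j})$ now denote solutions at distinct numbers $\lambda_1,\dots,\lambda_N$. Equating $u_{t_m}$ with the sum of their symmetries and integrating once, we impose
\begin{equation}\label{con}
\pi(W_{m+1})=\pi(S),\qquad S=\sum_{j=1}^N\phi_j\psi_j .
\end{equation}
By (\ref{cov}), this constraint is invariant under both supersymmetries. For $m=1$ it reads
\[
q=\sum_j\phi_{2j}\psi_{1j},\qquad \beta=-\sum_j\phi_{2j}\,D\psi_{1j},
\]
and for $m>1$ it is implicit.

Given a solution of the spatial problems and (\ref{con}), define $L$ and $K=\sum_{k\ge1}K_k\lambda^{-k}$ by
\begin{equation}\label{L}
L(\lambda)=(\lambda^mW)_++\sum_{j=1}^N\frac{\phi_j\psi_j}{\lambda-\lambda_j}=\lambda^mW+K .
\end{equation}
Then $K_1=S-W_{m+1}$, so $\pi(K_1)=0$, and (\ref{free}) shows that $K_1$ is block diagonal. The rational matrix $L_x-[U,L]=K_x-[U,K]$ has no finite poles and tends to $-[E,K_1]=0$ at infinity. It therefore vanishes, and (\ref{rigid}) gives $[W,K]=0$.

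This leads to the phase space. Let $\PP$ consist of all $(L,\phi_j,\psi_j)$ of the form (\ref{L}) for some series $W=E+O(\lambda^{-1})$ and $K=O(\lambda^{-1})$ with
\begin{equation}\label{P}
W^2=W,\qquad [W,K]=0,\qquad (W_1)_{21}=1,\quad (W_1)_{31}=0,\qquad \pi(K_1)=0 .
\end{equation}
Here $W$ is determined by $L$: it is the spectral projector of $\lambda^{-m}L$ for the eigenvalues near $1$. The conditions imply that $K_1$ is block diagonal and commutes with $\mathfrak b$.

Every idempotent $W=E+O(\lambda^{-1})$ can be written uniquely as
\begin{equation}\label{ab}
W=1-\mathsf u\mathsf v,\qquad \mathsf u=\begin{pmatrix}1\\-a\end{pmatrix},\qquad \mathsf v=(1-ba,\ -b).
\end{equation}
Here $a=\sum_{k\ge1}a_k\lambda^{-k}$ is a column and $b=\sum_{k\ge1}b_k\lambda^{-k}$ is a row, each with one even and one odd entry. The polynomial part of $L$ is equivalent to the data $a_k,b_k$ with $k\le m$. Any such data, with any $\phi_j,\psi_j$, satisfy the first two conditions in (\ref{P}) when $W$ is taken to be the spectral projector. The conditions on $W_1$ say that $a_1=(1,0)^T$. The lower block of $K_1$ is that of $S$ plus $\sum_{k=1}^ma_kb_{m+1-k}$, so $\pi(K_1)=0$ expresses $b_m$ polynomially through the other variables. Hence
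\[
\phi_j,\ \psi_j\quad(1\le j\le N),\qquad a_k,\ b_{m+1-k}\quad(2\le k\le m)
\]
are global coordinates, and $\PP\cong\mathbb C^{4N+2m-2|2N+2m-2}=\mathbb C^{2N+2g|2g}$. All $W_k$ and $K_k$ are polynomials in them, with real coefficients if the $\lambda_j$ are real.

\section{Binary nonlinearization}

For two even variations, denoted by $d$ and by a dot, the canonical symplectic form of $\PP$ is
\begin{equation}\label{om}
\omega=\sum_{j=1}^N(d\psi_j\,\dot\phi_j-\dot\psi_j\,d\phi_j)+\sum_{k=2}^m(db_{m+1-k}\,\dot a_k-\dot b_{m+1-k}\,da_k).
\end{equation}
The dotted vector field has Hamiltonian $H$ if $\omega=dH$ for every $d$.

Let $M(\lambda)$ be rational and regular at the $\lambda_j$, and suppose that $[M,L]$ has no other finite poles. Consider
\begin{equation}\label{lax}
\dot\phi_j=M(\lambda_j)\phi_j,\quad \dot\psi_j=-\psi_jM(\lambda_j),\quad
\dot L=[M,L],\quad \dot W=[M,W],\quad \dot K=[M,K].
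\end{equation}
We claim that this is a vector field on $\PP$ in each of the cases
\[
\text{(a)}\ \ M=M_{z,Y}:=\frac{Y}{z-\lambda}+\Delta(Y),\ \ Y=L(z)^{k-1};\qquad
\text{(b)}\ \ M=V^{(n)};\qquad \text{(c)}\ \ M=M_\epsilon .
\]
In case (b) we may replace $M$ by $M-\lambda^nW$ in the commutators. So in both (a) and (b), $M$ acts as $\Delta(Y)-Y\lambda^{-1}+O(\lambda^{-2})$, with $Y=W_{n+1}$ in (b). Then $\dot K_1=0$, and the entries $21$ and $31$ of $\dot W_1=[\Delta(Y),W_1]+[E,Y]$ vanish. Thus (\ref{P}) is preserved.

Put $u=\pi(W_2)$ on $\PP$. Formula (\ref{ab}) gives $V^{(1)}=U(u)$. Along the flow $n=1$ the projector $W$ solves (\ref{W}), so it is the series of Section 2, and $\pi(K_1)=0$ is the constraint (\ref{con}). Together with Section 3, this identifies the integral curves of that flow with the solutions of the constrained spatial problem.

In particular $\delta$ acts on $\PP$. The polynomial $\delta L-[M_\epsilon,L]=\delta K-[M_\epsilon,K]$ is $O(\lambda^{-1})$, because $K_1$ commutes with $\epsilon_+E_{32}$. So it vanishes, which proves case (c).

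The flows (b) reproduce the hierarchy. Indeed, comparing coefficients gives
\[
\partial_{t_n}W_2-\partial_xW_{n+1}=[\Delta(W_{n+1}),W_2]-[\Delta(W_2),W_{n+1}].
\]
The right side is annihilated by $\pi$, since
$\pi([\Delta(X),Y])=(-X_{21}Y_{21},\,0,\,0,\,X_{31}Y_{21}+X_{21}Y_{31})$
is symmetric in $X$ and $Y$. Hence $u$ satisfies (\ref{hier}).

We now compute the Hamiltonians. Let $\res$ denote the coefficient of $\lambda^{-1}$ at infinity. For a field (\ref{lax}) we have $\dot{\mathsf u}=(M-\kappa)\mathsf u$ and $\dot{\mathsf v}=-\mathsf v(M-\kappa)$ with a scalar series $\kappa$. Since $\mathsf{vu}=1$,
\[
db\,\dot a-\dot b\,da=d\mathsf v\,\dot{\mathsf u}-\dot{\mathsf v}\,d\mathsf u=-\Str(M\,dW).
\]
As $a_1$ is constant, the second sum in (\ref{om}) equals $-\res\lambda^m\Str(M\,dW)$. The first sum is the sum of the residues of $\Str(M\,dL)$ at the $\lambda_j$. Using $\lambda^mW=L-K$ and the residue theorem, we get
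\begin{equation}\label{master}
\omega=\res\Str(M\,dK)-\sum_{z}\res_{\lambda=z}\Str(M\,dL),
\end{equation}
where $z$ runs over the finite poles of $M$.

Now $\Str(\Delta(Y)\,dK_1)=0$, because $\pi(K_1)=0$. Also $\Str(dW\,K)=0$, because $K$ commutes with $W$ and $dW=W\,dW(1-W)+(1-W)\,dW\,W$. Therefore (\ref{master}) gives the Hamiltonians
\begin{equation}\label{ham}
\text{(a)}\ \ \tfrac1k\Str L(z)^k,\qquad
\text{(b)}\ \ H_n=\res\lambda^n\Str(WK),\qquad
\text{(c)}\ \ \epsilon_+Q_++\epsilon_-Q_-,
\end{equation}
where $Q_+=-(K_2)_{23}$ and $Q_-=(K_1)_{32}$.

Every field (\ref{lax}) preserves $\Str L(\lambda)^k$ and $\Str(WK)$. So the functions (a) and (b) are in involution with each other and with $Q_\pm$. Finally, $H_1=(K_2)_{22}-(K_2)_{33}$, and $\delta K=[M_\epsilon,K]$ gives $\delta Q_\pm=\epsilon_\mp H_1$. We have proved the following.

\begin{Theorem}
Under the constraint (\ref{con}), the Lax pairs and adjoint Lax pairs of the supersymmetric cKdV hierarchy become commuting Hamiltonian systems on $\PP$, with polynomial Hamiltonians $H_n$. Each joint solution yields a solution $u=\pi(W_2)$ of (\ref{hier}). The supersymmetries $D_\pm$ are generated by the odd integrals $Q_\pm$, and $D_\pm Q_\pm=0$, $D_\pm Q_\mp=H_1$.
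\end{Theorem}

For example, let $m=1$ and $S^{(1)}=\sum_j\lambda_j\phi_j\psi_j$. Then
\begin{gather*}
H_1=S^{(1)}_{22}-S^{(1)}_{33}+S_{12}-(S_{22}-S_{33})S_{21}-S_{23}S_{31},\\
Q_+=S_{21}S_{23}-S_{13}-S^{(1)}_{23},\qquad Q_-=S_{32}.
\end{gather*}

We turn to integrability; for its theory on supermanifolds see Ref.~\cite{Sh}. In dimension $2n|2k$, we call $n+k$ even functions in involution \emph{complete} at a point if two conditions hold there. The first $n$ functions must have independent differentials on the body. The others must have the form $\bar\zeta_i\zeta_i$, where $\zeta_1,\bar\zeta_1,\dots,\zeta_k,\bar\zeta_k$ is a full system of odd coordinates. A system is \emph{Liouville integrable} if it has a complete set of integrals near every point of a dense open set.

\begin{Remark}\rm
Independence needs a proof here. In the notation of Ref.~\cite{YHCH}, the series $\sum_{n\ge3}F_n\lambda^{2-n}$ is a rational function with at most double poles, located at the $\lambda_j$. Writing $\prod_j(\lambda-\lambda_j)^2=\sum_ks_k\lambda^k$, one gets $\sum_{k=0}^{2N}s_kF_{k+3}=0$. So the integrals $F_3,\dots,F_{2N+3}$ used there are linearly dependent.
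\end{Remark}

\noindent\emph{The even directions.} Put
\[
F=\tfrac12\bigl((\Str L)^2-\Str L^2\bigr),\qquad
G=\tfrac13\bigl((\Str L)^3-\Str L^3\bigr),\qquad w=\prod_j(\lambda-\lambda_j).
\]
Since $\Str W=0$, we have $\Str L=\sum_jf_j/(\lambda-\lambda_j)$ with $f_j=\psi_j\phi_j$. The double poles of $F$ cancel, because $\Str(\phi_j\psi_j)^2=f_j^2$. At infinity
\[
F=-\lambda^m\Str(WK)+O(\lambda^{-2})=-H_1\lambda^{m-2}+O(\lambda^{m-3}).
\]
Hence $p=wF=\sum_{k=0}^{g-1}p_k\lambda^k$ is a polynomial, with $p_{g-1}=-H_1$. We also set
\[
\tau=w\,(\Str L-\lambda^m),\qquad R=\tau^2-4wp .
\]
On the body, $L=\lambda^m+\diag(A,0)$ with a $2\times2$ matrix $A$. Then $\tr(wA)=\tau$ and $\det(wA)=wp$, and $wA_{21}$ is monic of degree $g$.

We call a point \emph{generic} if its body satisfies three conditions:
\begin{itemize}
\item[(G1)] $H_1\ne0$, and the polynomial $wpR$ has simple roots;
\item[(G2)] $wA_{21}$ has simple roots and is coprime to $wp$;
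\item[(G3)] the differentials of $f_1,\dots,f_N,p_0,\dots,p_{g-1}$ are independent.
\end{itemize}

These conditions are Zariski open. To see that they can be met, we use the Jacobi--Mumford construction \cite{Mum}. Prescribe the $f_j$, the polynomial $p$, and a monic polynomial $c_1$ of degree $g$ with simple roots. By interpolation, choose $c_2$ of degree less than $g$ such that $c_1$ divides $(\tau-c_2)c_2-wp$. Put
\[
A=\frac1w\begin{pmatrix}\tau-c_2&\bigl((\tau-c_2)c_2-wp\bigr)/c_1\\ c_1&c_2\end{pmatrix}.
\]
Its residues have rank at most one, since $\det A=p/w$. At infinity $A=\lambda^m\diag(-1,0)+O(\lambda^{m-1})$ and $A_{21}\sim\lambda^{m-1}$, and the eigenvalues are $-\lambda^m+O(\lambda^{-1})$ and $O(\lambda^{-2})$. So (\ref{P}) holds and $A$ comes from a point of $\PP$.

The map $(f,p)$ is therefore onto $\mathbb C^{N+g}$, and (G3) holds on a dense set. Since $c_1$ is arbitrary, so does (G2). For (G1), take all $f_j\neq0$ and take $p$ of degree $g-1$, with simple roots and coprime to $w\tau$. Then replace $p$ by $sp$, where $s\ne0$ and $4s$ is not a critical value of $\tau^2/(wp)$. Thus the generic points form a dense open set.

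\medskip
\noindent\emph{The odd directions.} Define
\[
\xi=(L_{11}-L_{33})L_{23}-L_{21}L_{13},\qquad
\bar\xi=(L_{22}-L_{33})L_{31}-L_{21}L_{32}.
\]
These quadratic forms vanish on every matrix $\phi\psi$, and are unchanged when a scalar matrix is added. So they have at most simple poles at the $\lambda_j$, and they vanish on $W$. Substituting $L=\lambda^mW+K$ gives
\[
\xi=Q_+\lambda^{m-2}+O(\lambda^{m-3}),\qquad \bar\xi=-Q_-\lambda^{m-2}+O(\lambda^{m-3}).
\]
Thus $w\xi$ and $w\bar\xi$ are polynomials of degree at most $g-1$, with top coefficients $Q_+$ and $-Q_-$.

Let $T_0=\bigl(1+\frac{L_{31}}{L_{21}}E_{32}\bigr)\bigl(1-\frac{L_{23}}{L_{21}}E_{13}\bigr)$ and $\nu=L_{33}-L_{31}L_{23}/L_{21}$. Then
\[
T_0^{-1}LT_0=\nu+\begin{pmatrix}*&*&-\xi/L_{21}\\ L_{21}&*&0\\0&-\bar\xi/L_{21}&0\end{pmatrix}.
\]
For the last matrix, $F$ is the determinant of the upper left $2\times2$ part, and $G$ is the supertrace times $F$, plus $\bar\xi\xi/L_{21}$. Adding the scalar $\nu$ leaves $F$ unchanged and adds $2\nu F$ to $G$. We obtain the key identity
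\begin{equation}\label{key}
G=(\Str L+\nu)F+\frac{\bar\xi\,\xi}{L_{21}} .
\end{equation}
Near a generic point, let $e_1,\dots,e_{g-1}$ be the roots of $p$. They are even functions on $\PP$, and (\ref{key}) shows that $G$ factorizes at each of them. We set
\begin{equation}\label{J}
J_i=G(e_i)=\frac{\bar\xi(e_i)\,\xi(e_i)}{L_{21}(e_i)}\quad(1\le i\le g-1),\qquad J_g=Q_-Q_+ .
\end{equation}
The $f_j$, the $p_k$ and $J_1,\dots,J_{g-1}$ are functions of the invariants $\Str L(z)^k$. So they are in involution with each other, with $J_g$ and with all $H_n$. Also $J_g$ is in involution with all $H_n$.

It remains to show that the $2g$ functions $\xi(e_i),\bar\xi(e_i),Q_\pm$ are odd coordinates. Suppose that their differentials vanish on an odd tangent vector at a generic point of the body. By the degree bound, the linearizations of $\xi$ and $\bar\xi$ then vanish identically in $\lambda$:
\[
A_{11}L_{23}=A_{21}L_{13},\qquad A_{22}L_{31}=A_{21}L_{32}.
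\]
By (G2), $wA_{21}$ is coprime to $\det(wA)$, hence to $wA_{11}$ and $wA_{22}$. So it divides $wL_{23}$ and $wL_{31}$. These have degree less than $g$, because $L_{23}$ and $L_{31}$ are $O(\lambda^{m-2})$. Therefore all four odd entries of $L$ vanish.

Now (G2) also gives $\phi_{2j}\psi_{1j}\ne0$, so the residues yield $\phi_{3j}=\psi_{3j}=0$. The polynomial part shows that the odd entries of $a_k,b_k$, $k\le m$, vanish. The tangent vector is thus zero, and we have proved the following.

\begin{Theorem}
The constrained systems of Theorem 1 are Liouville integrable for every order $m$. The $3N+2m-2$ integrals
\[
f_1,\dots,f_N,\qquad p_0,\dots,p_{g-1},\qquad J_1,\dots,J_g
\]
are in involution and are complete at every generic point.
\end{Theorem}

\section{Explicit solutions}

We fix finitely many times $t=(t_1,t_2,\dots)$, taken near $0$. The plan is to remove the odd fields from a generic solution by invertible transformations, and then to solve the remaining bosonic problem.

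\medskip
\noindent\emph{Step 1: a fermionic Darboux transformation.} Let $u$ solve (\ref{hier}). Let $\Psi(t,\lambda)$ be the matrix solution of (\ref{V}) with $\Psi(0,\lambda)=1$; it is entire in $\lambda$. Take an even constant $e$, and a constant matrix $Y$ whose entries are all multiples of one odd constant. Define
\begin{equation}\label{DT}
Z=\Psi(t,e)Y\Psi(t,e)^{-1},\qquad
\tilde u=u+\partial_x\pi(Z),\qquad
\tilde\Psi=(1+M_{e,Z})\Psi(1-M_{e,Y}).
\end{equation}
We claim that $\tilde u$ solves (\ref{hier}) and that $\tilde\Psi$ is its normalized matrix solution.

The product of any two entries of $Y$ and $Z$ is zero. Hence $\tilde\Psi=\Psi+M_{e,Z}\Psi-\Psi M_{e,Y}$, and the pole at $e$ cancels. So $\tilde\Psi$ is entire and invertible, and $\tilde\Psi(0,\lambda)=1$. The matrix
\[
\tilde\Psi_{t_n}\tilde\Psi^{-1}=V^{(n)}+\partial_{t_n}M_{e,Z}+[M_{e,Z},V^{(n)}]
\]
is rational and entire, so it is a polynomial. For $n=1$ it equals $U(\tilde u)$, by (\ref{star}). By uniqueness in (\ref{W}), $\tilde W=W+[M_{e,Z},W]$ is then the series belonging to $\tilde u$.

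For general $n$, expansion at infinity shows that the polynomial is $(\lambda^n\tilde W)_+$ plus an element of $\mathfrak b$. As noted after (\ref{hier}), compatibility with $U(\tilde u)$ forces this element to be $\Delta(\tilde W_{n+1})$. This proves the claim.

The inverse of (\ref{DT}) is the same transformation with $-Y$. If $L(t)=\Psi L(0)\Psi^{-1}$, then $\tilde L=(1+M_{e,Z})L(1-M_{e,Z})$ satisfies $\tilde L(t)=\tilde\Psi\tilde L(0)\tilde\Psi^{-1}$.

\medskip
\noindent\emph{Step 2: the supercharges.} Take an initial point of $\PP$ with generic body. For odd constants $\epsilon_\pm$, the maps $1+\epsilon_\pm D_\pm$ are explicit automorphisms of $\PP$. They commute with all flows and fix the body. Apply them in turn, with $\epsilon_\mp$ equal to the initial value of $-Q_\pm/H_1$. By Theorem 1, this reduces us to the case $Q_+=Q_-=0$.

\medskip
\noindent\emph{Step 3: the odd spectral projector.} Away from the roots of $wp$, the eigenvalue of $L$ with body $\lambda^m$ is separated from the other two. Let $\Pi(\lambda)$ be its spectral projector, which is holomorphic there. We examine it at the remaining points.

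Near $\lambda_j$, $\infty$ and $e_i$, consider $(\lambda-\lambda_j)L$, $\lambda^{-m}L$ and $L$ respectively. In each case, using (G1), one even eigenvalue is separated from the other two. So $L=C\diag(\mu_1,\ell)C^{-1}$, where $C$ is holomorphic and invertible and $\ell$ occupies the lower block. Put $h=\ell_{22}-\ell_{33}$. On the body, $F=(\mu_1-\lambda^m)h$.

Conjugation $\ell\mapsto(1-sE_{23})\ell(1+sE_{23})$ adds $hs$ to $\ell_{23}$ and preserves $\ell_{32}$ and $h$. The analogous conjugation with $sE_{32}$ subtracts $hs$ from $\ell_{32}$ and preserves $\ell_{23}$ and $h$. Therefore
\begin{equation}\label{T}
T=C\Bigl(1-\frac{\ell_{23}}hE_{23}\Bigr)\Bigl(1+\frac{\ell_{32}}hE_{32}\Bigr)
\end{equation}
satisfies $T^{-1}LT=\diag(\mu_1,\mu_2,\mu_3)$ and $\Pi=TE_{33}T^{-1}$.

\begin{itemize}
\item At $\lambda_j$ the block $\ell$ is holomorphic, since the residue of $L$ vanishes on $\ker\psi_j$. On the body, $F$ and $\mu_1$ both have simple poles, so $h$ is invertible. Hence $\Pi$ is holomorphic.

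\item At infinity take $C=WE+(1-W)(1-E)$. Then $\ell-\lambda^m$ is the lower block of $K_1\lambda^{-1}+K_2\lambda^{-2}$, up to $O(\lambda^{-3})$. So $h\sim H_1\lambda^{-2}$, and $Q_\pm=0$ gives $\ell_{23}=O(\lambda^{-3})$ and $\ell_{32}=O(\lambda^{-2})$. For every $t$, therefore, $\Pi$ is holomorphic at infinity, with a value of the form $E_{33}+\kappa E_{32}$.

\item Near $e_i$ the body of $h$ has a simple zero. So $h$ is $\lambda-e_i^*$ times an invertible function, where $e_i^*$ has the same body as $e_i$. At $t=0$, separating the principal parts in (\ref{T}) gives
\begin{equation}\label{loc}
T=C_i\Bigl(1+\frac{\eta_iE_{23}}{\lambda-e_i^*}\Bigr)\Bigl(1+\frac{\bar\eta_iE_{32}}{\lambda-e_i^*}\Bigr)C_i',
\end{equation}
with odd constants $\eta_i,\bar\eta_i$ and holomorphic invertible matrices $C_i,C_i'$.
\end{itemize}

\noindent\emph{Step 4: removing the odd fields.} Let $Y=C_i(e_i^*)\,\eta_iE_{23}\,C_i(e_i^*)^{-1}$. As in Step 1, the matrix
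\[
(1+M_{e_i^*,Y})\,C_i\Bigl(1+\frac{\eta_iE_{23}}{\lambda-e_i^*}\Bigr)
\]
is holomorphic and invertible near $e_i$. So the transformation (\ref{DT}) with data $(e_i^*,Y)$ removes the first singular factor in (\ref{loc}). A second transformation, built in the same way from the new left factor and $\bar\eta_iE_{32}$, removes the other. At all other finite points they multiply $T$ by holomorphic invertible matrices.

After $2g-2$ transformations we reach a triple $(u^0,\Psi^0,L^0)$ whose projector $\Pi^0$ is entire at $t=0$. Since $\Pi^0(t)=\Psi^0\Pi^0(0)(\Psi^0)^{-1}$, it is entire for all $t$. The factors $1+M_{e,Z}$ take values in $1+\mathfrak b$ at infinity, so $\Pi^0(t,\infty)$ still has the form $E_{33}+\kappa(t)E_{32}$. By Liouville's theorem, $\Pi^0$ equals this value for all $\lambda$.

The entry $31$ of $\Pi^0_x=[U(u^0),\Pi^0]$ now gives $\kappa=0$. Hence $U(u^0)$, $\Psi^0$ and $L^0$ commute with $E_{33}$. In particular
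\[
u^0=(q^0,r^0,0,0)
\]
solves the bosonic cKdV hierarchy.

\medskip
\noindent\emph{Step 5: the spectral curve.} Let $A^0$ be the traceless part of the upper left $2\times2$ part of $L^0$. By Step 4, near $e_i$ it equals $\mu_2-\mu_1$ times a holomorphic matrix. The function $\mu_2-\mu_1$ is meromorphic and independent of $t$, and its body is holomorphic and nonzero there. So the principal part $\sigma_i$ of its logarithm is nilpotent, and $\exp(-\sum_i\sigma_i)$ is a rational function. Consequently
\[
B=w\,\exp\Bigl(-\sum_i\sigma_i\Bigr)A^0=\tfrac12\lambda^{g+1}\diag(-1,1)+\cdots
\]
is a polynomial matrix. It satisfies $B_{t_n}=[V^{(n)},B]$, where from now on $V^{(n)}$ and $W$ denote the upper left $2\times2$ parts for $u^0$. The equation for $n=1$ shows that $B_{21}$ is monic of degree $g$. The curve
\[
\Gamma:\quad y^2=-4\det B(\lambda)
\]
is independent of $t$. Its body $y^2=R$ is smooth of genus $g$, by (G1). Let $\infty_\pm$ be the points where $y\sim\pm\lambda^{g+1}$.

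By uniqueness in (\ref{W}), $W=\frac12+B/y$ near $\infty_+$. So $B$ and $\Psi^0$ obey a closed polynomial system of ordinary differential equations, with purely even initial data. Its solution is the finite Taylor expansion, in the nilpotent part of $B(0)$, of the solution with complex initial data. It is therefore enough to treat complex $B(0)$, and to read the formulas below in this sense.

\medskip
\noindent\emph{Step 6: theta functions.} This step is the classical finite-gap construction \cite{Kri,Dub}. Solve (\ref{V}) with initial vector $\bigl((y/2-B_{22})/B_{21},\,1\bigr)^T$, which is an eigenvector of $B(0)$. Let $\varphi(t,P)$, $P=(\lambda,y)$, be the second component of this solution.

The finite poles of $\varphi$ are bounded by the divisor $\mathcal D$ of the $g$ points where $B_{21}=0$ and $y=-2B_{22}$ at $t=0$. By (G2), these points lie over distinct values of $\lambda$, so $\mathcal D$ is nonspecial.

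Near $\infty_-$ the solution is annihilated by $W$ and is proportional to $(-\lambda+O(1),1)^T$. The first row of (\ref{V}) then gives $\varphi(t,\infty_-)=1$. Near $\infty_+$ it is fixed by $W$ and is proportional to $(O(\lambda^{-1}),1)^T$. The second row gives
\begin{equation}\label{as}
\varphi=\chi\cdot\bigl(1+s(t)\lambda^{-1}+\cdots\bigr),\qquad
\chi(t,\lambda)=c(t)\exp\sum_nt_n\lambda^n,
\end{equation}
where $c(0)=1$ and $\partial_{t_n}\ln c=-(W_{n+1})_{21}$.

By the theorem on Baker--Akhiezer functions \cite{Kri,Dub}, for small $t$ a function with these poles, this singularity and this normalization is unique and equals
\begin{equation}\label{BA}
\varphi(t,P)=\exp\Bigl(\sum_nt_n\int_{\infty_-}^P\Omega_n\Bigr)\,
\frac{\Theta(\mathcal A(P)+\mathbf z(t))\,\Theta(\mathbf z(0))}{\Theta(\mathcal A(P)+\mathbf z(0))\,\Theta(\mathbf z(t))}.
\end{equation}
Here $\Theta$ is the Riemann theta function of $\Gamma$, with period one in each argument, and $\mathcal A$ is the Abel map based at $\infty_-$. The differential $\Omega_n$ has zero $a$-periods and a single pole, at $\infty_+$, with principal part $d\lambda^n$. With $\mathcal K$ the vector of Riemann constants,
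\[
\mathbf z(t)=-\mathcal A(\mathcal D)-\mathcal K+\sum_n\frac{t_n}{2\pi i}\oint_{\mathbf b}\Omega_n .
\]

The functions $c$ and $s$ are read off from (\ref{BA}). Substituting (\ref{as}) into (\ref{U}), and using (\ref{V}) for the entry $33$, gives
\begin{equation}\label{seed}
q^0=-\partial_x\ln c,\qquad r^0=-\partial_xs,\qquad
\Psi^0=\diag\bigl(\Phi(t,\lambda)\Phi(0,\lambda)^{-1},\ \chi(t,\lambda)\bigr).
\end{equation}
The columns of $\Phi$ are the values of $(\varphi_x-(\lambda-q^0)\varphi,\ \varphi)^T$ at the two points over $\lambda$. By (G1) and (G2), $\Phi(0,\lambda)$ is holomorphic and invertible near every $\lambda_j$ and $e_i$. Reversing Steps 4 and 2, we arrive at the last result.

\begin{Theorem}
Let a Grassmann-valued initial point of $\PP$ have generic body and $Q_\pm=0$. Starting from the theta function solution (\ref{BA}), (\ref{seed}) of genus $g$, perform the $2g-2$ transformations of Step 4 in reverse order, with $Y$ replaced by $-Y$. Let $Z_1,\dots,Z_{2g-2}$ be the matrices $Z$ that occur in (\ref{DT}), and let $\Psi$ be the final matrix solution. Then the joint solution of the constrained systems is
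\begin{gather*}
u=(q^0,r^0,0,0)+\partial_x\pi(Z_1+\dots+Z_{2g-2}),\\
\phi_j(t)=\Psi(t,\lambda_j)\phi_j(0),\qquad \psi_j(t)=\psi_j(0)\Psi(t,\lambda_j)^{-1},\qquad L(t)=\Psi L(0)\Psi^{-1}.
\end{gather*}
Every solution with generic initial body is obtained from such a solution by two supersymmetry transformations $1+\epsilon_\pm D_\pm$. The curve, the divisor and the constants of all transformations are algebraic in the initial data. In particular, these solutions extend meromorphically to all complex times.
\end{Theorem}

\begin{Remark}\rm
Let $P_i\in\Gamma$ be the point over $e_i$ where an even eigenvalue of $L$ meets the odd one. To first order in the odd constants, and after rescaling them, Theorem 3 gives
\[
\beta=\epsilon_-r^0+\partial_x\sum_{i=1}^{g-1}\eta_i\,\frac{\varphi(t,P_i)}{\chi(t,e_i)} .
\]
So the points that supply the integrals $J_1,\dots,J_{g-1}$ also carry the fermionic modes, and the supersymmetries supply the remaining pair.
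\end{Remark}

\section{Conclusions and Discussions}

The supersymmetric cKdV hierarchy admits a binary nonlinearization of every order that preserves both supersymmetries. The obstacle named in Ref.~\cite{YHCH}, the lack of a Lie superalgebra for the spectral matrix, disappears once the odd problem (\ref{odd}) is squared to the $sl(2|1)$ problem (\ref{U}). The odd problem then returns as the flow of $Q_++Q_-$.

The linear and quadratic invariants of the Lax matrix account only for the even directions. Identity (\ref{key}) and the supercharges provide the missing integrals. The explicit solutions contain all $2g$ odd constants, and give finite-gap solutions of (\ref{sckdv}) in every genus. The case $N=0$ covers the stationary equations $\pi(W_{m+1})=0$.

Theorem 3 is restricted to generic data. We have not treated singular curves, multiple roots of $p$, or the level $H_1=0$, and we have not studied when the solutions are real and regular. The $B(0,1)$ system of Ref.~\cite{YHCH} is a different extension of (\ref{ckdv}) and is not solved here. A natural next case is the family of $sl(n+1|n)$ hierarchies of Ref.~\cite{ADR}, where the Lax matrix has several odd eigenvalues.

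\end{document}
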